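\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title[The obstruction to the Dickson splitting conjecture]{The Obstruction to the Dickson Splitting Conjecture, and Splitting Subcategories for Pseudocompact Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

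\begin{abstract}
Let $A$ be any ring such that the semiartinian part of every countably generated left $A$-module splits off. We show that $A$ is left semiartinian unless it has a non-artinian left primitive factor ring of finite left uniform dimension. So the Dickson splitting conjecture, known for pseudocompact algebras, holds for all exchange, semilocal and PI rings, and countably generated modules suffice to test it. We also show that over a pseudocompact algebra every closed subcategory with the splitting property is the category of modules over a factor ring.
\end{abstract}

\maketitle

\section*{Introduction}

A full subcategory $\Aa$ of the category ${}_A\Mm$ of left modules over a ring $A$ is \emph{closed} if it is closed under submodules, quotients and direct sums. Every module $M$ then has a largest submodule $t(M)$ lying in $\Aa$, and the splitting problem asks when $t(M)$ is always a direct summand of $M$. For the usual torsion over a commutative domain this happens only for fields, by a theorem of J. Rotman \cite{Rot}. The singular submodule was studied at length by K.R. Goodearl and M.L. Teply \cite{G1,T1,T3}. For the rational submodule over the dual $C^*$ of a coalgebra $C$, C. N\u ast\u asescu and B. Torrecillas \cite{NT} showed that splitting forces $C$ to be finite dimensional.

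The semiartinian modules form a closed subcategory $\Dd$, the Dickson subcategory. The Dickson splitting conjecture (ascribed to Faith in \cite{INT}) predicts that $\Dd$ splits only when $A$ is left semiartinian. For commutative rings it is a theorem of J.D. Fuelberth \cite{F}, and some noncommutative cases were treated by Teply \cite{T2,T4}. In general it fails, because of the simple noetherian domains of J.H. Cozzens \cite{C}, whose simple modules are injective. M.C. Iovanov, N\u ast\u asescu and Torrecillas \cite{INT} proved it for pseudocompact algebras, that is, for $A=C^*$. Iovanov \cite{I} later showed that $C^*$ is left semiartinian exactly when $C$ has finite dimensional coradical and finite coradical filtration.

In this paper we find the obstruction to the conjecture over an arbitrary ring. Our main result, Theorem \ref{t.main}, says that if the semiartinian part splits off in all \emph{countably generated} modules, then either $A$ is left semiartinian, or $A$ has a left primitive factor ring which has finite left uniform dimension and is not artinian. The second alternative cannot occur for exchange rings, a class which contains the pseudocompact algebras, nor for semilocal or PI rings. Finitely generated modules do not suffice, even for $k[[x]]$. If modules with $\aleph_1$ generators split as well, then $A/t(A)$ is a left Goldie ring with finitely many prime ideals, and all its prime factor rings are left primitive and left Goldie (Theorem \ref{t.structure}). Thus every counterexample has a factor ring resembling those of Cozzens. An example shows that this factor cannot always be taken simple or noetherian.

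We also remove the restriction to the Dickson subcategory. Over a pseudocompact algebra $A$, \emph{every} splitting closed subcategory is of the form ${}_{A/I}\Mm$ (Theorem \ref{t.pc}). The splitting subcategories of this form were classified by P. Nicol\'as and M. Saor\'{\i}n \cite{NS}, so this settles the splitting problem for closed subcategories over these algebras. The main theorems of \cite{INT} and \cite{NT} are two special cases. The same conclusion holds for PI rings and for von Neumann regular rings. As a by-product, a nonsingular ring with zero socle and the singular splitting property has finite uniform dimension; Teply \cite{T3} had shown, for semiprime rings, that there is no infinite direct sum of two-sided ideals.

We first derive chain conditions from splitting, then treat prime Goldie rings, and then reduce the general case to them. Coalgebras appear in the last section. Two techniques are borrowed. Lemma \ref{l.limit} is a variant, with only $\aleph_1$ generators, of the tree module argument of \cite{ST} and \cite{S}, which rests on a counting idea of R.H. Hunter \cite{H}. Proposition \ref{p.chain} uses the direct limits of H. Bass \cite{B} and the known relation between the vanishing of $\Ext$ on direct sums and the Mittag-Leffler condition \cite{BH}.

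\section{General results}

Rings have an identity, modules are left modules, and ideals are two-sided. We write $J(A)$ for the Jacobson radical and $E(M)$ for an injective envelope. The socle and the uniform dimension of a ring are taken on the left. A ring is \emph{left Goldie} if it has finite uniform dimension and the ascending chain condition (ACC) on left annihilators. Either condition excludes infinite sets of orthogonal idempotents. We use the following standard facts.
\begin{itemize}
\item[(G)] In a prime left Goldie ring every nonzero ideal contains a regular element, that is, a non-zero-divisor (see \cite[\S 11]{L}).
\item[(S)] A prime ring with nonzero socle is left primitive, and its socle is its least nonzero ideal. Either the ring is simple artinian, or its socle contains an infinite set of orthogonal idempotents.
\item[(E)] Factor rings of exchange rings are exchange rings. If $A/J(A)$ is von Neumann regular and idempotents lift modulo $J(A)$, then $A$ is an exchange ring \cite{N}. An exchange ring with no infinite set of orthogonal idempotents is semiperfect \cite{CY}.
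\end{itemize}
The hypothesis of the second statement in (E) holds for $C^*$, which is, up to passing to the opposite ring, the endomorphism ring of the injective comodule $C$. So pseudocompact algebras are exchange rings.

Let $\Aa$ be a closed subcategory of ${}_A\Mm$. We call $M$ \emph{torsion} if $M\in\Aa$ and \emph{torsionfree} if $t(M)=0$. Submodules and products of torsionfree modules are torsionfree. A left ideal $L$ is \emph{saturated} if $A/L$ is torsionfree. For a cardinal $\kappa\geq1$, we say that $\Aa$ is \emph{$\kappa$-splitting} if $t(M)$ is a direct summand of every module $M$ with at most $\kappa$ generators.

If $B$ is a factor ring of $A$, the torsion $B$-modules form a closed subcategory of ${}_B\Mm$, which is $\kappa$-splitting if $\Aa$ is. We use this without comment. We say that $\Aa$ is \emph{faithful over $B$} if no nonzero element of $B$ annihilates all torsion $B$-modules. The first lemma is essentially well known (compare \cite{T1}).

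\begin{lemma}\label{l.basic}
Let $\Aa$ be $\kappa$-splitting.
\begin{itemize}
\item[(i)] $\Ext^1_A(F,T)=0$ if $T$ is torsion and $F$ is torsionfree with at most $\kappa$ generators.
\item[(ii)] If $T$ is torsion, so is $E(T)$.
\item[(iii)] $t(A)=Ae$ for an idempotent $e$. With $f=1-e$, we have $eAf=0$, $fA$ is an ideal, $A/t(A)$ is torsionfree and $A/fA$ is torsion. If $T$ is torsion, then $fT$ is a torsion $A/t(A)$-module.
\item[(iv)] If $\Aa$ is faithful over $A$, then it is faithful over $A/t(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $T\subseteq M$ with $M/T\simeq F$, so that $t(M)=T$. Choose $N\subseteq M$ with at most $\kappa$ generators and $N+T=M$. Then $N=(N\cap T)\oplus X$ for some $X$, and $M=T\oplus X$.

(ii) For $x\in E(T)$, the submodule $t(Ax)$ is an essential direct summand of $Ax$.

(iii) The ideal $t(A)$ is a direct summand of ${}_AA$, so it equals some $Ae$, and its complement $Af$ is torsionfree. We have $eAf\subseteq Ae\cap Af=0$, so $Af\subseteq fA$. Hence $fA$ is an ideal, $A/fA$ is a quotient of $Ae$, and $fT$ is a submodule of $T$ killed by $Ae$.

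(iv) If $a$ kills $fT$ for every torsion $T$, then $af=0$, so $a\in Ae$.
\end{proof}

A direct limit of torsionfree modules need not be torsionfree. The next lemma shows that it still has no extensions by torsion modules.

\begin{lemma}\label{l.limit}
Let $\Aa$ be $\aleph_1$-splitting, and let $F$ be the direct limit of a sequence $F_0\to F_1\to\cdots$ of countably generated torsionfree modules. Then $\Ext^1_A(F,T)=0$ for every torsion module $T$.
\end{lemma}
\begin{proof}
Put $\Pi=\prod_nF_n$ and $D=\bigoplus_nF_n$. Each $x\in F$ is represented by a compatible sequence $(x_n)_{n\geq m}$, and two such sequences agree eventually. For an infinite $X\subseteq\NN$, let $\theta_X(x)\in\Pi/D$ be the class of the sequence with entry $x_n$ at each $n\in X$, $n\geq m$, and $0$ elsewhere. Then $\theta_X:F\to\Pi/D$ is a monomorphism.

Choose infinite subsets $X_\alpha\subseteq\NN$, $\alpha<\omega_1$, with pairwise finite intersections. The sum of the modules $\theta_{X_\alpha}(F)$ is direct. Its preimage $L\subseteq\Pi$ is torsionfree, has at most $\aleph_1$ generators, and fits in an exact sequence
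$$0\to D\to L\to F^{(\omega_1)}\to0.$$
Let $T'=T^{(\omega_1)}$, with injections $\iota_\alpha$ and projections $\pi_\alpha$. Since $\Ext^1_A(L,T')=0$, the connecting map
$$\delta:\Hom_A(D,T')\longrightarrow\prod_{\alpha<\omega_1}\Ext^1_A(F,T')$$
is onto. Given $\xi\in\Ext^1_A(F,T)$, choose $h$ with $\delta(h)=(\iota_{\alpha*}\xi)_\alpha$. As $D$ is countably generated, $\pi_\beta h=0$ for some $\beta$. By naturality of the connecting map, $\pi_{\beta*}\iota_{\alpha*}\xi=0$ for all $\alpha$. Taking $\alpha=\beta$ gives $\xi=0$.
\end{proof}

\subsection{Chain conditions}

\begin{proposition}\label{p.chain}
Let $A$ be torsionfree and $a_1,a_2,\ldots\in A$. Assume either that $\Aa$ is $\aleph_1$-splitting, or that $\Aa$ is $\aleph_0$-splitting and every $a_n$ has zero left annihilator. Then there is $n_0$ such that
$$a_1\cdots a_nT=a_1\cdots a_{n+1}T\qquad\text{for all }n\geq n_0\text{ and all }T\in\Aa.$$
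\end{proposition}
\begin{proof}
Let $F$ be the direct limit of $A\to A\to\cdots$, the maps being right multiplication by $a_1,a_2,\ldots$. Then $\Ext^1_A(F,T)=0$ for all torsion $T$. In the first case this is Lemma \ref{l.limit}. In the second, $F$ is an ascending union of copies of $A$, so it is torsionfree and Lemma \ref{l.basic}(i) applies.

Now $F$ is the quotient of the free module on $y_0,y_1,\ldots$ by the submodule with basis $y_n-a_{n+1}y_{n+1}$, $n\geq0$. Hence, for any elements $x_n$ of a torsion module $T$, the system $z_n-a_{n+1}z_{n+1}=x_n$ has a solution in $T$.

Put $b_0=1$ and $b_n=a_1\cdots a_n$. If the statement fails, choose torsion modules $T_n$ and $x_n\in T_n$ with $b_nx_n\notin b_{n+1}T_n$ for infinitely many $n$. Solving the system in $\bigoplus_nT_n$, we get
$$z_0=b_0x_0+b_1x_1+\dots+b_nx_n+b_{n+1}z_{n+1}.$$
For large $n$ the $n$-th coordinate of $z_0$ is zero, so $b_nx_n\in b_{n+1}T_n$, a contradiction.
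\end{proof}

\begin{corollary}\label{c.chain}
Let $A$ be torsionfree and let $\Aa$ be $\aleph_0$-splitting.
\begin{itemize}
\item[(i)] Let $\Sigma\subseteq A$ be a multiplicative monoid of elements with zero left annihilator. There is $b\in\Sigma$ such that $bT=bcT$ for all $c\in\Sigma$ and all $T\in\Aa$.
\item[(ii)] Let $e_1,e_2,\ldots$ be orthogonal idempotents in a factor ring $B$ of $A$. Suppose that $\Aa$ is $\aleph_1$-splitting, or that every $1-e_n$ has a preimage in $A$ with zero left annihilator. Then almost all $e_n$ kill every torsion $B$-module.
\end{itemize}
\end{corollary}
\begin{proof}
If (i) failed, we could choose recursively a sequence in $\Sigma$ contradicting Proposition \ref{p.chain}. For (ii), apply the proposition to preimages of the $1-e_n$. For large $n$ and every torsion $B$-module $T$ we get $(1-e_1-\dots-e_n)T=(1-e_1-\dots-e_{n+1})T$. Now multiply by $e_{n+1}$.
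\end{proof}

\begin{theorem}\label{t.goldie}
Let $A$ be torsionfree, and let $\Aa$ be $\aleph_1$-splitting and faithful over $A$. Then $A$ is left Goldie. If $\Aa$ contains all simple modules, then faithfulness is automatic, and $A$ has ACC on saturated left ideals.
\end{theorem}
\begin{proof}
We claim that $A$ has ACC on those saturated left ideals $L$ for which $A/L$ embeds in a product of torsion modules. Let $L_0\subsetneq L_1\subsetneq\cdots$ be such left ideals, with union $L$. Choose torsion modules $T_n$ and $x_n\in T_n$ with $L_nx_n=0$ and $Lx_n\neq0$. Then $l\mapsto(lx_n)_n$ maps $L$ into $\bigoplus_nT_n$. By Lemma \ref{l.limit}, applied to $A/L=\varinjlim A/L_n$, this map extends to $A$. So its image lies in a finite subsum, a contradiction.

Since $\Aa$ is faithful, $A$ embeds in a product of torsion modules, which we may take injective by Lemma \ref{l.basic}(ii). So the torsionfree module $E=E(A)$ embeds in this product too. By the claim, $A$ has ACC on annihilators of subsets of $E$, and in particular on left annihilators.

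Suppose that $N_0\oplus N_1\oplus\cdots$ is a direct sum of nonzero left ideals. Let $X_n$ be the set of elements of $E$ killed by $N_0+\dots+N_n$. Extending the projection $N_0\oplus\dots\oplus N_{n+1}\to N_{n+1}$ to a map $A\to E$, we see that $N_{n+1}X_n\neq0$. So the left ideals $\ann(X_n)$ increase strictly, which is impossible. Thus $A$ is left Goldie.

If all simple modules are torsion, so are their injective envelopes. Then every module embeds in a product of torsion modules, and the last statement follows from the claim.
\end{proof}

\begin{corollary}\label{c.singular}
Let $A$ be a left nonsingular ring with zero socle. If the singular submodule splits off in every module with at most $\aleph_1$ generators, then $A$ has finite uniform dimension.
\end{corollary}
\begin{proof}
Every maximal left ideal is essential, so the closed subcategory of singular modules contains all simple modules.
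\end{proof}

\begin{remark}
In the last two results $\aleph_1$ cannot be replaced by $\aleph_0$. A complete atomless Boolean algebra is a self-injective regular ring with zero socle and infinite uniform dimension. Its finitely generated nonsingular modules are projective and injective, so its countably generated nonsingular modules are projective.
\end{remark}

\section{The prime case}

The following lemma supplies prime factor rings.

\begin{lemma}\label{l.prime}
Let $A\neq0$ be torsionfree, with ACC on left annihilators. There is a prime ideal $P$ such that $A/P$ is torsionfree, and such that $\Aa$ is faithful over $A/P$ if it is faithful over $A$.
\end{lemma}
\begin{proof}
Let $P=\ann(N)$ be maximal among the left annihilators of nonzero ideals $N$. If $U,V$ are ideals with $UV\subseteq P$ and $V\not\subseteq P$, then $VN\neq0$ is killed by $P+U$, so $U\subseteq P$. Thus $P$ is prime. The module $A/P$ embeds in a product of copies of $N$, so it is torsionfree. For torsion $T$, the module $NT$ is a torsion $A/P$-module. If $a$ kills all these modules and $\Aa$ is faithful over $A$, then $aN=0$.
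\end{proof}

For the Dickson subcategory $\Dd$, torsionfree means having zero socle. If $\Dd$ is $1$-splitting, it is faithful over every factor ring, since it contains the injective envelopes of the simple modules over that ring.

\begin{theorem}\label{t.prime}
Let $A$ be a torsionfree prime left Goldie ring, and let $\Aa$ be $\aleph_0$-splitting.
\begin{itemize}
\item[(i)] There is a regular element $b$ which kills every unfaithful torsion module.
\item[(ii)] If $\Aa=\Dd$, then $AbA$ is the least nonzero ideal of $A$, and $A$ is left primitive.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Apply Corollary \ref{c.chain}(i) to the monoid of regular elements to get $b$. If $T$ is an unfaithful torsion module, then $cT=0$ for a regular $c$, by (G). So $bT=bcT=0$.

(ii) Let $U$ be a nonzero ideal. By (i), $b$ kills all semiartinian $A/U$-modules, so $b\in U$. Thus $H=AbA$ is the least nonzero ideal, and $H^2=H$ because $A$ is prime.

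Suppose that $H$ kills every simple module. Let $T$ be semiartinian and put $T_0=\{x\in T\mid Hx=0\}$. Since $H^2=H$, no nonzero element of $T/T_0$ is killed by $H$. So $T/T_0$ has zero socle, and $T=T_0$. This contradicts the faithfulness of $\Dd$. Therefore $HS\neq0$ for some simple module $S$, and $S$ is faithful.
\end{proof}

\begin{remark}
In (ii), if $A$ is also right Goldie, then every faithful simple module $S$ is divisible, as in the examples of Cozzens. Indeed, for $a\in A$ and $c$ regular, the right Ore condition gives a regular $c'$ with $abc'\in cA$. Hence $abS=abc'S\subseteq cS$, and $S=HS=cS$.
\end{remark}

\section{Dickson's Conjecture for general rings}

In this section $t(M)$ is the semiartinian part of $M$, and $\Ll_\alpha(M)$ is the $\alpha$-th term of its Loewy series, with $\Ll_0(M)=0$. The first result is in the spirit of the Osofsky--Smith theorem \cite{OS}.

\begin{proposition}\label{p.dim}
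If $R$ has zero socle and $\Dd$ is $1$-splitting over $R$, then $R$ has finite uniform dimension.
\end{proposition}
\begin{proof}
A nonzero finitely generated semiartinian module $T$ has Loewy length $\alpha+1$ for some ordinal $\alpha$, and $T/\Ll_\alpha(T)$ has finite length $d>0$. Put $\nu(T)=(\alpha,d)$, and order such pairs lexicographically. The functor $\Ll_\alpha$ preserves direct sums, and $\Ll_\alpha(T')=T'\cap\Ll_\alpha(T)$ for $T'\subseteq T$. So if $T',T''$ are nonzero and finitely generated and $T'\oplus T''\subseteq T$, then
\begin{equation}\label{e.nu}
\min\{\nu(T'),\nu(T'')\}<\nu(T).
\end{equation}

Suppose that $\bigoplus_{n\in\NN}Ra_n\subseteq R$ with all $a_n\neq0$, and let $N_n$ be a maximal submodule of $Ra_n$. For an infinite $X\subseteq\NN$ put
$$N_X=\bigoplus_{n\in X}N_n,\qquad T_X=t(R/N_X)=L_X/N_X.$$
Then $T_X$ is cyclic, being a direct summand of $R/N_X$. It is nonzero, as it contains $Ra_n/N_n$ for $n\in X$.

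Choose $X$ with $\nu(T_X)$ minimal, and divide it into two infinite sets $X',X''$. The left ideal $L_{X'}\cap L_{X''}$ embeds in $T_{X'}\oplus T_{X''}$, so it is semiartinian, hence zero. Therefore
$$T_{X'}\oplus T_{X''}\simeq(L_{X'}\oplus L_{X''})/N_X\subseteq T_X,$$
and \eqref{e.nu} contradicts the choice of $X$.
\end{proof}

\begin{proposition}\label{p.semilocal}
If $R$ is semilocal with zero socle and $\Dd$ is $\aleph_0$-splitting over $R$, then $R=0$.
\end{proposition}
\begin{proof}
Put $J=J(R)$, and let $L\subsetneq L'$ be saturated left ideals. Choose a nonzero map $\varphi:L'\to E(S)$, with $S$ simple, which vanishes on $L$. Its image $T$ is semiartinian and $\Ext^1_R(R/L',T)=0$, by Lemma \ref{l.basic}. So $\varphi(l)=lx$ for some $0\neq x\in T$. Then $Lx=0$ and $x\in L'x$. Since $x\notin Jx$, we get $L+J\subsetneq L'+J$. As $R/J$ has finite length, $R$ has ACC on saturated left ideals.

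It follows that every factor ring of $R$ with zero socle has ACC on left annihilators, and so is left Goldie by Proposition \ref{p.dim}. If $R\neq0$, Lemma \ref{l.prime} gives such a factor ring which is prime. It is left primitive by Theorem \ref{t.prime} and semilocal, hence simple artinian. But its socle is zero, a contradiction.
\end{proof}

Let $Z(R)$ be the ideal of elements of $R$ whose left annihilator is essential. Every element of the monoid $1+Z(R)$ has zero left annihilator: if $x=xz$ with $z\in Z(R)$, then $Rx\cap\ann(z)=0$, so $x=0$.

\begin{lemma}\label{l.Z}
Let $R\neq0$ have finite uniform dimension. Then $Z(R)$ contains a product of prime ideals $P_1,\dots,P_k$ such that each $R/P_i$ has ACC on left annihilators.
\end{lemma}
\begin{proof}
Write endomorphisms of $E=E(R)$ on the right. The ring $\End(E)$ is semiperfect, and its radical consists of the maps with essential kernel \cite[\S13]{L}. Let $Q$ be its quotient by the radical. Right multiplication by an element of $R$ extends to $E$, uniquely modulo the radical. This gives a ring morphism $R\to Q$ with kernel $Z(R)$.

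Let $V_1,\dots,V_k$ be the composition factors of $Q$ as an $(R,Q)$-bimodule, listed from the bottom, and put $P_i=\ann_R(V_i)$. Then $P_1\cdots P_k\subseteq Z(R)$. Each $P_i$ is prime, since $UV_i$ is $0$ or $V_i$ for every ideal $U$. A left annihilator $L$ in $R/P_i$ is the annihilator of the $Q$-submodule $\{v\in V_i\mid Lv=0\}$. As $V_i$ has finite length over $Q$, the chain condition follows.
\end{proof}

\begin{theorem}\label{t.main}
Let $A$ be a ring such that the semiartinian part of every countably generated left $A$-module is a direct summand. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $A$ is left semiartinian;
\item[(b)] $A$ has a left primitive factor ring which has finite left uniform dimension and is not artinian.
\end{itemize}
\end{theorem}
\begin{proof}
By (S), a factor ring as in (b) has zero socle, so (a) and (b) exclude each other. Suppose that both fail. Then $R=A/t(A)$ is nonzero and has zero socle. By Proposition \ref{p.dim}, $R$ has finite uniform dimension, and every left primitive factor ring of $R$ has nonzero socle. Put $Z=Z(R)$. We show that $R$ has finitely many left primitive ideals, each with artinian factor ring. Then $R$ is semilocal, contrary to Proposition \ref{p.semilocal}.

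\emph{Primitive ideals containing $Z$.} Take $P_1,\dots,P_k$ as in Lemma \ref{l.Z}. If $R/P_i$ had zero socle, it would be left Goldie by Proposition \ref{p.dim} and left primitive by Theorem \ref{t.prime}, which is excluded. So $R/P_i$ is simple artinian, by (S). A primitive ideal containing $Z$ contains some $P_i$, and therefore equals it.

\emph{Primitive ideals not containing $Z$.} Let $\Ss$ be a set of representatives of the simple modules $S$ with $ZS\neq0$. Let $S\in\Ss$ and $P=\ann(S)$. By (S), the image of $Z$ in $R/P$ contains the socle. So for each idempotent $e$ of this socle, $1-e$ has a preimage in $1+Z$. Since $S$ is faithful over $R/P$, Corollary \ref{c.chain}(ii) shows that the socle contains no infinite set of orthogonal idempotents. Hence $R/P$ is simple artinian, and $P+Z=R$.

It remains to see that $\Ss$ is finite. Let $b$ be given by Corollary \ref{c.chain}(i) for the monoid $1+Z$. Each $S\in\Ss$ is killed by some $c\in1+Z$, so $bS=bcS=0$. Put $T=\bigoplus_{S\in\Ss}S$. Every $a\in R$ acts on $T$ in the same way as $b+(1-b)a$, which lies in $1+Z$. By Proposition \ref{p.chain}, the chain
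\begin{equation}\label{e.chain}
T\supseteq a_1T\supseteq a_1a_2T\supseteq\cdots
\end{equation}
is therefore stationary for \emph{every} sequence $(a_n)$ in $R$.

Call $a\in R$ large if $aS\neq0$ for infinitely many $S\in\Ss$. Given a large $a$, choose distinct $S,S'\in\Ss$ not killed by $a$. Their annihilators are distinct maximal ideals, so $1=p+p'$ with $pS=0$ and $p'S'=0$. One of $ap$, $ap'$ is large, say $ap$. Also $apT\subsetneq aT$, since $apS=0\neq aS$. If $\Ss$ were infinite, then $1$ would be large, and repeating this step would give a strictly descending chain \eqref{e.chain}. So $\Ss$ is finite.
\end{proof}

\begin{corollary}\label{c.main}
Suppose that $A/J(A)$ is an exchange ring, or that all left primitive factor rings of $A$ are artinian. If the semiartinian part splits off in every countably generated left $A$-module, then $A$ is left semiartinian. This applies to pseudocompact algebras, semilocal rings, von Neumann regular rings and PI rings.
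\end{corollary}
\begin{proof}
In the first case, a left primitive factor ring of finite uniform dimension is semiperfect by (E), hence simple artinian. So (b) fails in both cases. Primitive PI rings are artinian by Kaplansky's theorem.
\end{proof}

Together with \cite{I}, this shows that the semiartinian part splits off in all countably generated $C^*$-modules if and only if $\dim C_0<\infty$ and $C=C_n$ for some $n$. Countably generated cannot be replaced by finitely generated: over the pseudocompact algebra $k[[x]]$, the semiartinian part is the usual torsion part.

With $\aleph_1$ generators we can say more about the counterexamples.

\begin{theorem}\label{t.structure}
Suppose that the semiartinian part splits off in every left $A$-module with at most $\aleph_1$ generators, and that $R=A/t(A)$ is nonzero. Then:
\begin{itemize}
\item[(i)] $R$ is left Goldie;
\item[(ii)] every prime factor ring of $R$ is left primitive and left Goldie and has a least nonzero ideal, and at least one of them is not artinian;
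\item[(iii)] $R$ has only finitely many prime ideals.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Theorem \ref{t.goldie}. We make two observations about a factor ring $B$ of $R$.

First, if $B$ is semiartinian, Proposition \ref{p.chain} with $T=B$ gives the descending chain condition on principal right ideals of $B$. Such a ring is semilocal \cite[Theorem P]{B}. Its prime ideals are primitive by (S), so they are finite in number and have simple artinian factor rings.

Second, for any $B$, write $t(B)=Be$ and $f=1-e$ as in Lemma \ref{l.basic}. Since $(Be)(fB)=0$, every prime ideal of $B$ contains $Be$ or $fB$. Here $B/Be$ has zero socle and $B/fB$ is semiartinian.

It follows that a prime factor ring of $R$ either is simple artinian or has zero socle. In the latter case Theorems \ref{t.goldie} and \ref{t.prime} apply, and this case occurs by Lemma \ref{l.prime}. This proves (ii).

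Suppose that (iii) fails. By Theorem \ref{t.goldie} there is a maximal element among the saturated ideals lying in infinitely many primes, and we may assume that it is $0$. For a nonzero ideal $U$, apply the second observation to $B=R/U$. The ring $B/Be$ has finitely many primes by maximality, and so does $B/fB$ by the first observation. So every nonzero ideal lies in only finitely many primes. If $R$ is not prime, then $UV=0$ for some nonzero ideals $U,V$, and every prime contains one of them. If $R$ is prime, every nonzero prime contains its least nonzero ideal. Both cases give a contradiction.
\end{proof}

One might hope that every counterexample has a non-artinian factor ring which is simple or noetherian. This is false. We use a subring of an idealizer, a type of construction familiar from singular splitting \cite{G2}.

\begin{example}\label{ex}
Let $K$ be a universal differential field of characteristic $0$, with field of constants $k$, and let $D=K[\partial]$. By \cite{C}, $D$ is a simple principal left and right ideal domain, whose only simple module $K$ is injective. So every $D$-module which is torsion in the classical sense is an injective direct sum of copies of $K$. Put
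$$M=\partial D,\qquad R=\QQ+M.$$
Then $R$ is a left and right Ore domain, with the same division ring of fractions $Q$ as $D$. A nonzero ideal $U$ of $R$ contains $MUM=M$, so the only ideals are $0$, $M$ and $R$. For $\QQ$-subspaces $W$ of the algebraically closed field $k$, the left ideals $W\partial+\partial D\partial$ are distinct. Thus $R$ is neither simple nor left noetherian, and its only other nonzero factor ring is $\QQ$. It has zero socle. We show that $\Dd$ splits over $R$.

Write $1=\sum d_im_i$ with $d_i\in D$ and $m_i\in M$. The formula $d=\sum d_i(m_id)$ shows that $D_R$ is projective, and hence so is $M_R\simeq D_R$. Let $T$ be a classical torsion $R$-module and let $\eta:T\to T'=D\otimes_RT$ be the natural map. The $D$-module $T'$ is torsion, so it is an injective direct sum of copies of $K$. It is also injective over $R$, as $D_R$ is flat. The map $\eta$ is onto, because $T'=\partial T'$ and $\partial(d\otimes x)=1\otimes(\partial d)x$. Its kernel $V$ is killed by every $m\in M$, as one sees by applying the map $d\otimes x\mapsto(md)x$. Also, $K$ is simple over $R$, since $Mv=\partial K=K$ for $0\neq v\in K$. Hence $T$ is semiartinian. Conversely, simple $R$-modules are classical torsion modules, so $\Dd$ is the classical torsion class.

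If $F$ is torsionfree, it embeds in the flat module $Q\otimes_RF$. As $M_R$ is flat, this gives $\Tor_1^R(R/M,F)=0$, and so
$$\Ext^1_R(F,V)\simeq\Hom_\QQ(\Tor_1^R(R/M,F),V)=0.$$
Since $T'$ is injective, $\Ext^1_R(F,T)=0$, as required.
\end{example}

\section{Splitting subcategories for duals of coalgebras}

We return to an arbitrary closed subcategory $\Aa$, and let $\ann(\Aa)$ be the ideal of elements killing all torsion modules. With $I=\ann(\Aa)$, we have $\Aa={}_{A/I}\Mm$ if and only if $A/I$ is torsion. For many rings this follows directly from the prime case. A prime ring is \emph{left bounded} if every essential left ideal contains a nonzero ideal.

\begin{proposition}\label{p.bounded}
Suppose that every prime left Goldie factor ring of $A$ is left bounded, as is the case for PI rings and von Neumann regular rings. Then every $\aleph_1$-splitting closed subcategory $\Aa$ equals ${}_{A/I}\Mm$, where $I=\ann(\Aa)$.
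\end{proposition}
\begin{proof}
Otherwise $B=A/I$ is not torsion. By Lemma \ref{l.basic}, $B/t(B)$ is a nonzero torsionfree ring over which $\Aa$ is faithful. By Theorem \ref{t.goldie} and Lemma \ref{l.prime}, it has a prime factor ring $R$ with the same properties, and $R$ is left Goldie. The element $b$ of Theorem \ref{t.prime}(i) does not kill some cyclic torsion module $R/L$, which is therefore faithful. A left ideal meeting $L$ trivially embeds in $R/L$, so it is torsion, hence zero. Thus $L$ is essential and contains no nonzero ideal, a contradiction.
\end{proof}

For pseudocompact algebras a different argument is needed, since $\ann(\Aa)$ need not be closed in the topology. Let $A=C^*$ and $J=J(A)=C_0^\perp$. We recall some standard facts (see \cite{DNR}). We have $A/J=\prod_{i\in\Lambda}A_i$, where $A_i=M_{n_i}(D_i)$ and $D_i$ is a finite dimensional division algebra. This ring is von Neumann regular, so $J(A/I)=(I+J)/I$ for every ideal $I$. The ideal $J$ is nilpotent modulo each open ideal, and a closed ideal is an intersection of open ideals.

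Decomposing $C$ into injective envelopes of its simple subcoalgebras gives orthogonal idempotents $e_i\in A$ which lift the identities of the $A_i$ and have sum $1$. Each open ideal contains almost all $e_i$, so every family of elements $a_i\in e_iA$ is summable. For $X\subseteq\Lambda$ put $e_X=\sum_{i\in X}e_i$.

\begin{lemma}\label{l.closed}
Let $I$ be an ideal of $A=C^*$ such that $A/I$ is semilocal and $x\in Ix$ for all $x\in I$. Then every element of $I$ lies in a closed ideal contained in $I$.
\end{lemma}
\begin{proof}
Call $X\subseteq\Lambda$ \emph{small} if $e_X\in I$. Since $J(A/I)$ has no nonzero idempotents, this is equivalent to $e_X\in I+J$. Subsets and finite unions of small sets are small. Let $N$ be the length of $A/(I+J)$. Among any $N+1$ orthogonal idempotents of $A/J$, one lies in $(I+J)/J$.

\emph{Step 1. For $u\in I$, the set $s(u)=\{i\mid e_iu\notin J\}$ is small.} If $v\in A_i$ has rank $r$ and $mr\geq n_i$, then the identity of $A_i$ is a sum of $m$ elements of the form $ava'$. Taking $m=N$, we see that $\{i\in s(u)\mid n_i\leq N\}$ is small. For each $i$ with $n_i>N$, choose in $A_i$ a set of $N+1$ orthogonal idempotents of rank $\lfloor n_i/(N+1)\rfloor$. These assemble into $N+1$ orthogonal idempotents of $A/J$, one of which lies in $(I+J)/J$. Taking $m=2N+2$, we see that $\{i\mid n_i>N\}$ is small too.

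\emph{Step 2.} Let $J_2$ be the closure of $J^2$, and put $X^+=\{i\mid e_iJe_X\not\subseteq J_2\}$. This set increases with $X$. \emph{If $X$ is small, so is $X^+$.} Indeed, choose $a_i\in e_iJe_X\setminus J_2$ for $i\in X^+$, and let $a=\sum a_i$. Then $a\in Je_X\subseteq I$, so $a=ua$ for some $u\in I$. If $i\in X^+\setminus s(u)$, then $a_i=e_iua\in J^2$, which is false. Hence $X^+\subseteq s(u)$.

\emph{Step 3. Every small set $X$ lies in a small set $Y$ such that $e_YA$ is an ideal.} Put
$$Y_0=X,\qquad Y_{n+1}=Y_n^+\setminus(Y_0\cup\dots\cup Y_n),\qquad Y=\bigcup_nY_n.$$
For a residue $r$ modulo $N+1$, let $W_r$ be the union of the $Y_n$ with $n\equiv r$. These $N+1$ sets are disjoint, so one of them is small. As $W_{r+1}\subseteq W_r^+\cup X$, all of them are small by Step 2, and so is $Y$.

Let $g=e_Y$ and $h=1-g$. For $i\notin Y$ we have $e_iJe_{Y_n}\subseteq J_2$ for all $n$. Summing over $i$ and $n$ gives $hJg\subseteq J_2$. Also $hAg=hJg$, since $g$ is central modulo $J$. So, modulo any open ideal, the space $V=hAg$ satisfies
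$$V\subseteq hJ^2g\subseteq(hJh)V+V(gJg)\subseteq JV+VJ.$$
As $J$ is nilpotent modulo that ideal, $V$ vanishes there. Hence $hAg=0$, and $gA$ is an ideal. It is closed, being the right annihilator of $h$, and it lies in $I$.

Finally, let $x\in I$ and write $x=ux$ with $u\in I$. Take $X=s(u)$, and $Y$ as in Step 3. Then $j=u-e_Xu\in J$, and $x=(1-j)^{-1}e_Xux\in e_YA$.
\end{proof}

\begin{corollary}\label{c.nak}
With $I$ as in Lemma \ref{l.closed}, let $B=A/I$. If $b\in B$ and $b\in J(B)b+bJ(B)$, then $b=0$.
\end{corollary}
\begin{proof}
Lift $b$ to $a\in A$. For some $j,j'\in J$ the element $a-ja-aj'$ lies in $I$, hence in a closed ideal $U\subseteq I$. By induction $a\in J^n+U$ for all $n$. So $a$ lies in every open ideal containing $U$, and $a\in U$.
\end{proof}

\begin{lemma}\label{l.pure}
Let $A$ be any ring, let $\Aa$ be $1$-splitting, and put $I=\ann(\Aa)$. If every simple $A/I$-module is torsion, then $x\in Ix$ for all $x\in I$.
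\end{lemma}
\begin{proof}
If $x\notin Ix$, then $Ax$ maps onto a simple $A/I$-module $S$. Extending this map to $A\to E(S)$, where the envelope is taken over $A$, gives $xE(S)\neq0$. But $E(S)$ is torsion by Lemma \ref{l.basic}(ii), so $x\notin I$.
\end{proof}

\begin{theorem}\label{t.pc}
Let $A$ be a pseudocompact algebra, and let $\Aa$ be an $\aleph_1$-splitting closed subcategory of ${}_A\Mm$. Then $\Aa={}_{A/I}\Mm$, where $I=\ann(\Aa)$.
\end{theorem}
\begin{proof}
We must show that $B=A/I$ is torsion. Assume first that $A$ is torsionfree. Since $\Aa$ is faithful over $B$, Corollary \ref{c.chain}(ii) shows that $B$ has no infinite set of orthogonal idempotents. So $B$ is semiperfect, by (E). For a primitive idempotent $p\in B$ there is a torsion module $T$ with $pT\neq0$. Then the local module $Bp$ has a nonzero torsion quotient, and so its simple quotient is torsion. Thus all simple $B$-modules are torsion. By Lemma \ref{l.pure}, Corollary \ref{c.nak} applies to $B$.

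Write $t(B)=Be$, and suppose that $f=1-e\neq0$. Let $f=f_1+\dots+f_m$ with orthogonal primitive idempotents $f_i$. Each $Bf_i$ is local and torsionfree.

We claim that $Bf_i/L$ is torsion for every submodule $L\neq0$; the argument adapts one used in \cite{INT} for colocal coalgebras. Choose $0\neq y\in L$ and a maximal submodule $L'$ of $By$. The cyclic module $Bf_i/L'$ is indecomposable and contains a simple, hence torsion, submodule. So it is torsion, and the claim follows. In particular, every nonzero endomorphism of $Bf_i$ is injective, so $f_iBf_i$ is a domain.

Suppose that $0\neq c\in f_iJ(B)f_i$. By Proposition \ref{p.chain}, applied to a preimage of $c$ in $A$, there is $n\geq1$ with $c^nT=c^{n+1}T$ for all torsion $T$. As $c^{n+1}\neq0$, we may take $T=Bf_i/Bc^{n+1}$. This gives
$$c^n\in c^{n+1}B+Bc^{n+1}\subseteq c^nJ(B)+J(B)c^n.$$
So $c^n=0$ by Corollary \ref{c.nak}, a contradiction. Hence $f_iJ(B)f_i=0$ for all $i$.

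In a product $f_{i_0}J(B)f_{i_1}\cdots J(B)f_{i_m}$ some index is repeated, so $(fJ(B)f)^m=0$. Since $eBf=0$, this means that $J(B)^m$ kills $Bf$. Then $Bf$ contains a simple submodule, although it is torsionfree. Therefore $f=0$, and $B$ is torsion.

In general, let now $t(A)=Ae$ and $f=1-e$. The ideal $Ae$ is closed, so $A/Ae$ is a torsionfree pseudocompact algebra. Let $I'\subseteq A$ be the annihilator of all torsion $A/Ae$-modules. By the first part, $A/I'$ is torsion, and so is its quotient $Af/I'f$. By Lemma \ref{l.basic}(iii), $I'f\subseteq I$. Thus $A/I$ is a quotient of the torsion module $Ae\oplus Af/I'f$.
\end{proof}

We obtain a description of all splitting closed subcategories. The criterion on $I$ is the one found in \cite{NS}; we include its short proof.

\begin{corollary}
Let $A$ be a pseudocompact algebra, or a ring as in Proposition \ref{p.bounded}. The closed subcategories of ${}_A\Mm$ with the splitting property are exactly the categories ${}_{A/I}\Mm$, where $I$ is an ideal such that
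\begin{itemize}
\item[(i)] $A/I$ is flat as a right $A$-module, and
\item[(ii)] $F/IF$ is projective over $A/I$ whenever $I$ kills no nonzero element of the module $F$.
\end{itemize}
\end{corollary}
\begin{proof}
A splitting closed subcategory has the form ${}_{A/I}\Mm$, and $x\in Ix$ for all $x\in I$ by Lemma \ref{l.pure}. This last condition is equivalent to (i). If (i) holds, then $I=I^2$, so $M/t(M)$ is always torsionfree. Moreover $\Ext^1_A(F,T)\simeq\Ext^1_{A/I}(F/IF,T)$ for all $A/I$-modules $T$. So, given (i), splitting is equivalent to (ii).
\end{proof}

\begin{corollary}
No proper closed subcategory of ${}_{C^*}\Mm$ containing the simple rational modules has the splitting property.
\end{corollary}
\begin{proof}
Let $\Aa$ be a splitting closed subcategory containing these modules. The module $C$ is an essential extension of its socle $C_0$, so $C\in\Aa$ by Lemma \ref{l.basic}(ii). As $C$ is faithful, $\ann(\Aa)=0$, and Theorem \ref{t.pc} applies.
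\end{proof}

For the semiartinian modules this is the main theorem of \cite{INT}, and for the rational modules it is that of \cite{NT}.

\begin{remark}
We have not classified the non-semiartinian rings with the Dickson splitting property. They include all non-artinian left noetherian rings whose simple modules are injective, as well as Example \ref{ex}, and Theorem \ref{t.structure} gives only necessary conditions. We also do not know whether the factor ring in Theorem \ref{t.main}(b) can be chosen left Goldie when only countably generated modules are assumed to split.
\end{remark}

\end{document}
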